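# A short proof of the Bleher–Vélez-Marulanda theorems by counting crossings on the modular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Vélez-Marulanda proved that a module with stable endomorphism ring $k$ over a Frobenius algebra has a universal deformation ring, and they computed all these rings for an algebra $\Lambda_0$ of dihedral type. We give short proofs of both results. String modules over $\Lambda_0$ are chords around the tree of $\mathrm{PSL}_2(\mathbb Z)$, and their stable homomorphisms are counted by crossings. This count and the Gauss–Bonnet formula replace the case analysis and induction on words in the original proof.

## 1. Introduction

Let $k$ be a field and $\Lambda$ a finite-dimensional $k$-algebra. All modules are finitely generated. Let $\hat{\mathcal C}$ be the category of complete local commutative Noetherian $k$-algebras with residue field $k$.

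A *lift* of a $\Lambda$-module $V$ over $R\in\hat{\mathcal C}$ is an $R\otimes_k\Lambda$-module $M$, free over $R$, with an isomorphism $k\otimes_RM\cong V$. Let $\mathrm{Def}_V(R)$ be the set of isomorphism classes of lifts. A ring representing $\mathrm{Def}_V$ is the *universal deformation ring* $R(\Lambda,V)$. We call $V$ a *stable brick* if $\underline{\mathrm{End}}(V)\cong k$.

We prove the two main theorems of [BV], numbered 1.1 and 1.2 there.

**Theorem A.** *Let $\Lambda$ be self-injective, for example Frobenius, and let $V$ be a stable brick. Then $V$ has a universal deformation ring, and for every projective module $P$,*
$$R(\Lambda,V)\cong R(\Lambda,V\oplus P)\cong R(\Lambda,\Omega V).$$

For the second theorem, let $k$ be algebraically closed, of any characteristic. The quiver of $\Lambda_0$ has vertices $i\in\mathbb Z/3$, loops $x_i$ at $i$, and arrows $y_i:i\to i+1$. These are $\alpha,\rho,\xi$ and $\beta,\delta,\lambda$ in [BV]. With $x=\sum x_i$ and $y=\sum y_i$, the relations are
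$$xy=yx=0,\qquad x^2=y^3.$$
A *component* is a component of the stable Auslander–Reiten quiver of $\Lambda_0$. A *successor* of $M$ is the target of an arrow from $M$ in that quiver.

**Theorem B.**

1. *The two $3$-tubes are exchanged by $\Omega$. Each contains exactly three $\Omega^2$-orbits of stable bricks. They are represented by a boundary module $U_0$, a successor $U_1$ of $U_0$, and a successor $U_2$ of $U_1$ outside the $\Omega^2$-orbit of $U_0$. Their universal deformation rings are $k$, $k$ and $k[[t]]$, respectively.*
2. *Infinitely many components of type $\mathbb ZA_\infty^\infty$ contain a stable brick. Each such component is $\Omega$-stable and contains exactly six $\Omega^2$-orbits, forming three $\Omega$-orbits, of stable bricks. If $V_0$ has minimal length in the component, these $\Omega$-orbits are represented by $V_0$, a successor $V_1$ of $V_0$ outside the $\Omega$-orbit of $V_0$, and a successor $V_2$ of $V_1$ outside the $\Omega^2$-orbit of $V_0$. Their rings are $k[[t]]/(t^2)$, $k$ and $k[[t]]$, respectively.*
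3. *Infinitely many $1$-tubes contain a stable brick. In each such tube the boundary module is the only stable brick, and its ring is $k[[t]]$.*

### Previous work

For group algebras, Theorem A is due to Bleher and Chinburg [BC]. It has been extended to Gorenstein-projective modules [BGV, V2]. Bleher and Wackwitz [BW, Prop. 2.4] proved syzygy invariance of versal rings for all non-projective modules over Frobenius algebras.

The only proof of Theorem B that I know is the original one. It uses Krause's description of homomorphisms [K], case analyses of the maps that factor through projectives, and an inductive hierarchy of words. Later papers transfer the theorem to derived equivalent algebras [BV2], treat particular components for related algebras [V1, CRV], or treat algebras of polynomial growth [BT, MSW].

### What is new

The contribution is the proof of Theorem B, which has four ingredients.

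- One formula gives $\dim\underline{\mathrm{Hom}}(M,N)$ for all string modules $M,N$ (Proposition 4).
- A component of type $\mathbb ZA_\infty^\infty$ corresponds to a hyperbolic geodesic. It contains a stable brick exactly when this geodesic does not cross itself, and Gauss–Bonnet then forces $\Omega$-stability.
- In these components and in the $3$-tubes, an odd integer $m$ indexes the $\Omega^2$-orbits, and $\dim\underline{\mathrm{End}}=1+\lfloor |m|/6\rfloor$. There is a similar formula for $\mathrm{Ext}^1$ (Proposition 6).
- One observation about almost split sequences gives the relation $t^2=0$ and excludes all non-boundary modules in $1$-tubes (Lemma 7).

The explicit lists of words in [BV, §§3–4] are not part of Theorems A and B. We neither use nor reproduce them. Section 2 is a streamlined proof of Theorem A, using ideas from [BC] and [M].

Several other ideas are borrowed. The walk around a tree is Green's [G]; see [D] for its role in Auslander–Reiten theory. Passing to a cover is standard [GR]. Chord models in finite type appear in [CS, J], and morphisms are counted by intersections in [OPS]. The orbifold in Section 5 is familiar from the theory of Markoff numbers [Se, SS].

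### Tools

We use no result of [BV]. Besides elementary hyperbolic geometry and surface topology, we use the following.

* **Schlessinger's theorem** [Sch, Thm. 2.11]. Let $F$ be a functor on the Artinian rings in $\hat{\mathcal C}$, with $F(k)$ a point. Suppose that
$$F(R_1\times_{R_0}R_2)\to F(R_1)\times_{F(R_0)}F(R_2)\tag{1}$$
is bijective whenever $R_2\to R_0$ is onto, and that $F(k[t]/(t^2))$ is finite-dimensional. Then $F\cong\mathrm{Hom}(R,-)$ for some $R\in\hat{\mathcal C}$.
* **Auslander–Reiten theory** [ARS]. Over a symmetric algebra, $\tau=\Omega^2$, and $\mathrm{Ext}^1(M,N)\cong\underline{\mathrm{Hom}}(M,\Omega^{-1}N)$ is dual to $\underline{\mathrm{Hom}}(N,\tau M)$.
* **The Butler–Ringel classification** [BR] of indecomposable modules and irreducible maps, stated for $\Lambda_0$ in Section 3.

## 2. Proof of Theorem A

Let $\Lambda$ be self-injective, and write $\mathfrak m$ for the maximal ideal of $R\in\hat{\mathcal C}$. The duality $\mathrm{Hom}_R(-,R)$ takes lifts of $V$ to lifts of the right module $V^*=\mathrm{Hom}_k(V,k)$. If $P$ is projective, so is $P^*$. Projectivity and duality therefore give:

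**(L)** If $M$ lifts $V$ and $P$ is projective, then all maps $P\to V$ and $V\to P$ lift to maps $R\otimes P\to M$ and $M\to R\otimes P$.

**Lemma 1.** *If $0\to U\to P\to V\to0$ is exact and $P$ is projective, then $\mathrm{Def}_U\cong\mathrm{Def}_V$.*

*Proof.* Consider the submodules $L\subset R\otimes P$ that are $R$-direct summands and reduce to $U$. Let $\mathcal G(R)$ be the set of these, modulo automorphisms of $R\otimes P$ that reduce to the identity.

The natural map $\mathcal G\to\mathrm{Def}_V$, $L\mapsto(R\otimes P)/L$, is onto by (L) and Nakayama's lemma. For injectivity, suppose $f,f':R\otimes P\to M$ both lift $P\to V$. Then $f'-f$ has image in $\mathfrak mM=f(\mathfrak m\otimes P)$. By projectivity, $f'=f(1+u)$ for some $u:R\otimes P\to\mathfrak m\otimes P$. The automorphism $1+u$ carries $\ker f'$ to $\ker f$.

Taking annihilators identifies $\mathcal G$ with the same functor for $0\to V^*\to P^*\to U^*\to0$. Hence also $\mathcal G\cong\mathrm{Def}_{U^*}\cong\mathrm{Def}_U$. ∎

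**Lemma 2.** *Let $M$ lift a stable brick $V$ over an Artinian ring $R$, and let $R\to R_0$ be onto. Every automorphism of $R_0\otimes_RM$ lifts to an automorphism of $M$.*

*Proof.* An endomorphism of $V$ is a scalar plus a map through a projective, so it lifts by (L). Lift a basis of $\mathrm{End}(V)$ to $f_1,\dots,f_d\in\mathrm{End}(M)$. These are independent modulo $\mathfrak m$ in the free module $\mathrm{End}_R(M)$, so they span a free $R$-module of rank $d$.

On the other hand, $M$ is filtered by $\dim_kR$ copies of $V$, and $\mathrm{Hom}(M,V)=\mathrm{End}(V)$. So $\dim_k\mathrm{End}(M)\le d\dim_kR$, and the $f_i$ are a basis. The same holds for their images over $R_0$. Thus endomorphisms lift, and Nakayama's lemma finishes the proof. ∎

*Proof of Theorem A.* View $\mathrm{Def}_V(R)$ as the set of homomorphisms $\Lambda\to\mathrm{Mat}_n(R)$ lifting the action on $V$, modulo conjugation by $1+\mathrm{Mat}_n(\mathfrak m)$. Its tangent space consists of derivations modulo inner derivations, so it is the finite-dimensional space $\mathrm{Ext}^1(V,V)$.

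The map (1) is onto: conjugating matrices lift from $R_0$ to $R_2$, so representatives can be made to agree over $R_0$.

For injectivity, suppose two lifts are conjugate by $c_1$ over $R_1$ and by $c_2$ over $R_2$. Over $R_0$, the matrices $c_1,c_2$ differ by an automorphism of the lift. By Lemma 2 we can correct $c_2$ so that they agree there, and then they glue.

The same two adjustments, made successively for $j=1,2,\dots$, show that $\mathrm{Def}_V(R)=\varprojlim\mathrm{Def}_V(R/\mathfrak m^j)$. So Schlessinger's theorem gives representability on all of $\hat{\mathcal C}$.

Finally, let $P_V\to V$ be a projective cover. Both this map and $P_V\oplus P\to V\oplus P$ have kernel $\Omega V$. Lemma 1 gives $\mathrm{Def}_V\cong\mathrm{Def}_{\Omega V}\cong\mathrm{Def}_{V\oplus P}$. ∎

If $\mathrm{Ext}^1(V,V)=0$, then $R(\Lambda,V)=k$. We also need the following standard criterion.

**Lemma 3.** *Let $V$ be a stable brick with $\mathrm{Ext}^1(V,V)=k\eta\ne0$.*

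(a) *If $\eta^2\ne0$ in $\mathrm{Ext}^2(V,V)$, then $R(\Lambda,V)\cong k[[t]]/(t^2)$.*

(b) *If $V$ has a lift $M$ over $k[[t]]$ with $M/t^2M$ indecomposable over $\Lambda$, then $R(\Lambda,V)\cong k[[t]]$.*

*Proof.* We have $R(\Lambda,V)\cong k[[t]]/I$ with $I\subset(t^2)$.

(a) If $I\subset(t^3)$, there is a lift $\rho_0+t\rho_1+t^2\rho_2$ over $k[t]/(t^3)$ in which $\rho_1$ represents a nonzero multiple of $\eta$. Multiplicativity in degree two says that $(a,b)\mapsto\rho_1(a)\rho_1(b)$ is the Hochschild coboundary of $-\rho_2$. Hence $\eta^2=0$.

(b) The lift is nontrivial modulo $t^2$, so the corresponding map $k[[t]]/I\to k[[t]]$ is onto. Hence $I=0$. ∎

## 3. Strings as chords

From now on $\Lambda=\Lambda_0$. A module is a $\mathbb Z/3$-graded space with operators $x,y$ of degrees $0,1$ satisfying the relations. The projective $P_i$ has a generator $\varepsilon$ of degree $i$ and basis $\varepsilon,\ x\varepsilon,\ y\varepsilon,\ y^2\varepsilon,\ x^2\varepsilon=y^3\varepsilon$. The algebra is symmetric: the sum of the coefficients of the $x_i^2$ is a symmetrizing form.

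### The Butler–Ringel classification

Applied to $\Lambda_0/\mathrm{soc}\,\Lambda_0$, the results of [BR] say that the non-projective indecomposables are the following string and band modules.

A *string* is a possibly empty word $w$ in $X,Y$ containing neither $XX$ nor $YYY$. Its module has a homogeneous basis $e_0,\dots,e_n$. If the $i$th letter from the left is $Y$, then $ye_{i-1}=e_i$. If it is $X$, then $xe_i=e_{i-1}$. All other actions on the basis are zero. Different pairs $(w,\deg e_0)$ give non-isomorphic modules.

The arrows from $w$ in the stable Auslander–Reiten quiver add a hook or delete a cohook:

* on the left, $w\to XYw$ if this is a string, and $w\to w'$ if $w=YYXw'$;
* on the right, $w\to wXYY$ if this is a string, and $w\to w'$ if $w=w'YX$.

Thus there are two arrows from $w$, unless $w=YY$ or $w=X$.

A band module is built in the same way from a primitive cyclic graded string. Each basis vector is replaced by $k^n$, and one letter acts by a Jordan block $J_n(\mu)$ with $\mu\ne0$. For a fixed cyclic string, each $\mu$ gives a different $1$-tube, whose boundary is $n=1$.

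### The tree

Let $G=\mathrm{PSL}_2(\mathbb Z)$ act on the upper half-plane $\mathbb H$. The translates of the geodesic segment from $\sqrt{-1}$ to $(1+\sqrt{-3})/2$ form the usual tree $T$. It has *black* vertices of valency $2$ and *white* vertices of valency $3$, and $G$ acts simply transitively on its edges.

For an edge $e$, let $Xe$ and $Ye$ be the next edges clockwise around its black and white ends. Give the edges degrees in $\mathbb Z/3$ with $\deg Xe=\deg e$ and $\deg Ye=\deg e+1$. Each element of $G$ shifts all degrees by a constant. Let $\Gamma$ be the normal subgroup preserving degrees. It acts simply transitively on the edges of each degree, and it contains the half-turns about the black vertices.

Each edge $e$ has two *sides*, which we orient so that $T$ is on the left. The side $e^+$ runs towards the white end, and $e^-$ runs towards the black end.

The regions of $\mathbb H\setminus T$ correspond to the cusps $a\in\mathbb Q\cup\{\infty\}$. The sides facing $a$ form a doubly infinite sequence $Z_a$. Writing $u+1$ for the side after $u$, we have
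$$e^++1=(Y^{-1}e)^-,\qquad e^-+1=(Xe)^+.\tag{2}$$

Order the cusps cyclically, increasing along $\mathbb R$, and replace each cusp $a$ by the sequence $Z_a$. This gives a $G$-invariant cyclic order on all sides. On any finite subtree, it is the order in which an anticlockwise walk around the subtree meets the sides. Intervals such as $[p,q)$ and $(a,b)$ refer to these cyclic orders.

We record one fact about stabilizers.

**(P)** The stabilizer of $a$ in $\Gamma$ is generated by an element $\theta_a$ acting on $Z_a$ by $u\mapsto u+6$. For $b\ne a$, the cusp $\theta_a^jb$ lies in $(a,b)$ if $j>0$ and in $(b,a)$ if $j<0$.

Indeed, we may take $a=\infty$. The map $z\mapsto z-1$ acts on $Z_\infty$ by $u\mapsto u+2$ and lowers degrees by one. So $\theta_\infty(z)=z-3$.

### Chords

Since $T$ is a tree, any two edges $g,h$ are joined by a unique *walk* of steps $e\to Xe$ and $e\to Ye$ whose word is a string. It uses $X$ at each black vertex between $g$ and $h$, and $Y$ or $YY$ at each white one.

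For $p=g^+$ and $q=h^-$, let $M(p,q)$ be the string module whose basis is the set of edges of this walk. Isomorphism classes of string modules then correspond exactly to $\Gamma$-orbits of pairs $(p,q)$.

By (2), replacing $p$ by $p+2$ prefixes $XY$ to the word, and replacing $q$ by $q+2$ appends $XYY$. In both cases we then cancel $XX$ and $YYY$. So the Auslander–Reiten arrows are
$$M(p,q)\to M(p+2,q)\quad(q\ne p+1),\qquad M(p,q)\to M(p,q+2)\quad(p\ne q+1).\tag{3}$$

Write the word of $M(p,q)$ as $X^{j_1}Y^{l_1}\cdots X^{j_r}Y^{l_r}$, where $r\ge1$ and only $j_1,l_r$ may be zero. Let $t_i$ and $s_i$ be the edges reached after $X^{j_i}$ and $Y^{l_i}$, and put $s_0=g$. The module has generators $t_1,\dots,t_r$ and relators
$$x^{j_1+1}t_1,\qquad y^{l_i}t_i-xt_{i+1}\quad(0<i<r),\qquad y^{l_r+1}t_r.\tag{4}$$
In the projective cover, the relators and their multiples by powers of $x$ or $y$ form, up to signs, a string basis of the kernel. Its walk runs from $Yh$ through $t_r,s_{r-1},\dots,s_1,t_1$ to $Xg$. By (2), this says
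$$\Omega M(p,q)\cong M(q-1,p-1).\tag{5}$$

We can now list the string components.

* For cusps $a\ne b$, the modules $M(p,q)$ with $p\in Z_a$ and $q\in Z_b$ are pairwise non-isomorphic by (P). They form a component $\mathfrak C(a,b)$ of type $\mathbb ZA_\infty^\infty$. These components correspond to the $\Gamma$-orbits of ordered pairs of distinct cusps.
* The modules with $p,q$ in the same $Z_a$ form two $3$-tubes, according as $q>p$ or $q<p$. Their boundaries are $q=p\pm1$. The choice of $a$ is immaterial: $G$ is the product of $\Gamma$ and the group of integer translations, so $\Gamma$ is transitive on cusps.

## 4. The crossing formula

Write $\mathbf 1(\cdot)$ for $1$ or $0$ according as a statement is true or false.

**Proposition 4.** *For all string modules,*
$$\dim\underline{\mathrm{Hom}}\big(M(p,q),M(p',q')\big)=\#\{\gamma\in\Gamma:\ \gamma p'\in[p,q),\ \gamma q'\notin[p,q)\}.$$

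*Proof.* Put $M=M(p,q)$ and $N=M(p',q')$, and use the notation of (4) for $M$.

**Step 1: a complex.** Let $\varepsilon_i$ generate $P_{\deg s_i}$. The assignment
$$t_i\mapsto x^{2-j_i}\varepsilon_{i-1}+y^{3-l_i}\varepsilon_i$$
kills the relators (4) and is injective on the socle. It therefore embeds $M$ in $\bigoplus_{i=0}^rP_{\deg s_i}$. Since projectives are injective, a map from $M$ factors through a projective exactly when it extends along this embedding.

Write $N(e)$ for the part of $N$ of degree $\deg e$. Then $\underline{\mathrm{Hom}}(M,N)$ is the homology of
$$\bigoplus_{i=0}^rN(s_i)\xrightarrow{\ A\ }\bigoplus_{i=1}^rN(t_i)\xrightarrow{\ B\ }N(Xg)\oplus\bigoplus_{0<i<r}N(s_i)\oplus N(Yh).\tag{6}$$
Here $A(n)_i=x^{2-j_i}n_{i-1}+y^{3-l_i}n_i$, and $B$ evaluates the relators.

Let $N^\gamma=M(\gamma p',\gamma q')$. Let $N^\gamma_e$ be the line spanned by $e$ if $e$ is on the walk of $N^\gamma$, and zero otherwise. Each edge of degree $\deg e$ is carried to $e$ by exactly one $\gamma\in\Gamma$, so $N(e)\cong\bigoplus_\gamma N_e^\gamma$. Under this identification, $x$ and $y$ map $N_e^\gamma$ to $N^\gamma_{Xe}$ and $N^\gamma_{Ye}$.

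Thus (6) is a direct sum of complexes indexed by $\Gamma$. After renaming $N^\gamma$, it suffices to treat the summand $\gamma=1$, whose spaces we write as $N_e$.

**Step 2: its homology.** Put $\varphi(e^+)=\operatorname{rank}(x|N_e)$ and $\varphi(e^-)=\operatorname{rank}(y|N_e)$. Give the positions $s_0,t_1,s_1,\dots,t_r,s_r$ the weights
$$\varphi(p),\ \dim N_{t_1},\ \dim N_{s_1},\ \dots,\ \dim N_{s_{r-1}},\ \dim N_{t_r},\ \varphi(q).$$
Each weight is $0$ or $1$. Let $c$ be the total weight of the $t$-positions and $d$ that of the $s$-positions. We claim that the homology has dimension $\max(0,c-d)$. This is clear if $c=0$, so assume $c>0$.

The positions of weight $1$ are consecutive. Indeed, the edges of $N$ form a subtree, while $t_1,s_1,\dots,t_r$ is the path from the black end of $g$ to the white end of $h$. If $\varphi(p)=1$ or $\varphi(q)=1$, the corresponding end of this path lies in the subtree.

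Each position $s_i$ gives one column of $A$ and one row of $B$. Both vanish if its weight is $0$. If its weight is $1$, exactly one of them is nonzero, and its support consists of the adjacent $t$-positions of weight $1$. To see this, note that the edges of $N$ at any vertex form a single chain under $x$ or $y$.

* Let $0<i<r$. Between $N_{s_i}$ and an adjacent nonzero $N_t$, exactly one of the two maps around their common vertex is nonzero. Since $xy=yx=0$, there cannot be a nonzero map into $N_{s_i}$ on one side and out of it on the other.
* Let $i=r$. The row $y^{l_r+1}|N_{t_r}$ and the column $y^{3-l_r}|N_h$ both have $y|N_h$ as a factor. Suppose this factor is nonzero. If $t_r$ equals or precedes $h$ in the chain, only the row is nonzero. Otherwise only the column is. The case $i=0$ is the same, with $x$ and $g$.

We obtain $d$ vectors in $k^c$. Their supports are $\{1,2\},\dots,\{c-1,c\}$, and possibly $\{1\}$ and $\{c\}$. By triangularity, any $c$ or fewer of them are independent. Hence $\operatorname{rank}A+\operatorname{rank}B$ equals $d$ if $d\le c$, and is at least $c$ otherwise. This proves the claim.

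**Step 3: a telescoping sum.** For either side $u$ of any edge $e$,
$$\dim N_e-\varphi(u)-\varphi(u+1)=\mathbf 1(u\in\{p',q'\}).\tag{7}$$
For $u=e^+$, this says that each edge of the walk of $N$ except the first is entered by exactly one step, $X$ or $Y$. For $u=e^-$, it says that each edge except the last is left by exactly one step.

Sum (7) over $u\in[p,q)$, with sign $\pm$ for $u=e^\pm$. Only finitely many terms are nonzero. The $\varphi$-terms telescope to $-\varphi(p)-\varphi(q)$.

In a sufficiently large finite subtree, the sides in $[p,q)$ make a journey from the black end of $g$ to the white end of $h$. An edge off the direct path is passed once in each direction or not at all, so it contributes nothing. On the direct path, the journey uses the sides $t_i^+$ and, for $0<i<r$, the sides $s_i^-$. Therefore
$$c-d=\mathbf 1\big(p'\in[p,q)\big)-\mathbf 1\big(q'\in[p,q)\big).$$
With Step 2, this proves the formula. ∎

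## 5. The components containing stable bricks

Two pairs of cusps are *linked* if their four points are distinct and alternate around the circle. Equivalently, the two geodesics cross. Call a pair of distinct cusps *simple* if it is linked with none of its $\Gamma$-translates.

*If $\mathfrak C(a,b)$ contains a stable brick, then $\{a,b\}$ is simple.* For suppose it is linked with $\{\gamma a,\gamma b\}$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we have $\gamma a\in(a,b)$ and $\gamma b\in(b,a)$. Then both $1$ and $\gamma$ contribute to $\dim\underline{\mathrm{End}}(M)$ for every $M\in\mathfrak C(a,b)$.

**Lemma 5.**

(a) *If $\{a,b\}$ is simple, a unique $\iota\in\Gamma$ exchanges $a$ and $b$.*

(b) *There are infinitely many $\Gamma$-orbits of simple pairs.*

*Proof.* The group $\Gamma$ acts simply transitively on the white vertices. So $\Gamma\backslash\mathbb H$ is the ideal triangle with vertices $0,1,\infty$, with each side folded at its midpoint. It is a sphere with one cusp and three cone points of angle $\pi$.

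(a) Uniqueness follows from (P). Suppose that no element exchanges $a$ and $b$. Then the geodesic $L$ from $a$ to $b$ is disjoint from $\gamma L$ for all $\gamma\ne1$. So $L$ maps injectively to $\Gamma\backslash\mathbb H$ and misses the cone points.

Together with the cusp, its image is a Jordan curve. This bounds two discs, each with geodesic boundary and one ideal vertex. By Gauss–Bonnet, such a disc containing $n$ cone points has area $(n-1)\pi$. Each disc therefore contains at least two cone points. But there are only three.

(b) The quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the maps $z\mapsto\pm z+v$, for $v\in\mathbb Z^2$, is also a once-punctured sphere with three cone points of order two. Identify the two orbifolds topologically. Then $\mathbb H$ is the universal cover of $\mathbb R^2\setminus\mathbb Z^2$, the group $\Gamma$ consists of the lifts of these maps, and each cusp lies over a lattice point.

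For primitive $v$, the open segment from $0$ to $v$ is equal to or disjoint from each of its images under these maps. A lift of it joins two distinct cusps and is equal to or disjoint from each of its $\Gamma$-translates. Its endpoints therefore form a simple pair. The $\Gamma$-orbit of this pair determines $\pm v$, the difference of the underlying lattice points. ∎

Now let $\{a,b\}$ be simple, or let $a=b$ and $\iota=1$. Number $Z_a$ consecutively by the integers, with the sides $e^+$ even. Transport this numbering to $Z_b$ by $\iota$.

For $p$ even and $q$ odd, let $M_{p,q}$ be the module given by side $p$ of $Z_a$ and side $q$ of $Z_b$. Call $m=q-p$ its *level*. Applying $\iota$ to (5) gives
$$\Omega M_{p,q}\cong M_{q-1,p-1}.\tag{8}$$
So $\mathfrak C(a,b)$ is $\Omega$-stable, and $\Omega$ exchanges the two $3$-tubes. The levels are exactly the $\Omega^2$-orbits, $\Omega$ negates the level, and the arrows (3) change it by $-2$ and $+2$.

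**Proposition 6.** *If $M=M_{p,q}$ has level $m$, then*
$$\dim\underline{\mathrm{End}}(M)=1+\Big\lfloor\frac{|m|}6\Big\rfloor,\qquad \dim\mathrm{Ext}^1(M,M)=\Big\lfloor\frac{|m|+1}6\Big\rfloor+\mathbf 1(a\ne b,\ |m|=1).$$

*Proof.* Apply Proposition 4 with target $M_{p',q'}$ equal to $M$ or to $\Omega^{-1}M=M_{q+1,p+1}$.

Suppose $a=b$. By (8) we may assume $m>0$. Then $[p,q)\subset Z_a$, so only the elements $\theta_a^j$ can contribute. They do so when $0\le6j<m$ for the first target, and when $0<-6j\le m+1$ for the second.

Suppose $a\ne b$. Then $[p,q)$ consists of the sides $\ge p$ in $Z_a$, all sides at cusps in $(a,b)$, and the sides $<q$ in $Z_b$. Since $\{a,b\}$ is simple, $\gamma$ can contribute only if $\{\gamma a,\gamma b\}$ meets $\{a,b\}$. The table lists all such $\gamma$, with the conditions read off from (P). In it, $j\ne0$ and $\nu(n)=\max(0,\lfloor n/6\rfloor)$.

| $\gamma$ | contributes exactly when | count for $M$ | count for $\Omega^{-1}M$ |
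|---|---|---|---|
| $1$ | $p'\ge p$ and $q'\ge q$ | $1$ | $\mathbf 1(m=\pm1)$ |
| $\iota$ | $p'<q$ and $q'<p$ | $0$ | $0$ |
| $\theta_a^j$ | $j<0$ and $p'+6j\ge p$ | $0$ | $\nu(1+m)$ |
| $\theta_b^j$ | $j<0$ and $q'+6j\ge q$ | $0$ | $\nu(1-m)$ |
| $\theta_a^j\iota$ | $j>0$ and $q'+6j<p$ | $\nu(-m)$ | $0$ |
| $\theta_b^j\iota$ | $j>0$ and $p'+6j<q$ | $\nu(m)$ | $0$ |

Summing each of the last two columns gives the formulas. ∎

In particular, the stable bricks in these components are exactly the modules of levels $\pm1,\pm3,\pm5$.

## 6. Proof of Theorem B

**Lemma 7.** *Let $V$ be an indecomposable stable brick. Suppose its almost split sequence gives the triangle*
$$\tau V\xrightarrow{(f_1,f_2)}E_1\oplus E_2\xrightarrow{(g_1,g_2)}V\longrightarrow\Omega^{-1}\tau V$$
*in the stable category, with $E_1,E_2$ indecomposable and non-projective. Then $g_1f_1$ is stably nonzero.*

*Proof.* Otherwise $(f_1,0)$ factors through $(f_1,f_2)$. Since $\underline{\mathrm{End}}(\tau V)=k$, it is then a scalar multiple of $(f_1,f_2)$. This is impossible, because the irreducible maps $f_1,f_2$ are both stably nonzero. ∎

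**Lemma 8.** *Let $\{a,b\}$ be simple, and let $M_{p,q}$ have minimal length in $\mathfrak C(a,b)$. Either its word is empty and its level is $-1$, or its word begins and ends with $Y$ and its level is $1$.*

*Proof.* Let the word be $w$, with walk from $g$ to $h$. No neighbour in the component is shorter. So $w$ does not begin with $XY$ or $YYX$, and does not end with $YX$ or $XYY$. The words $X$ and $YY$ lie in the tubes. The word $Y$ is not minimal, since it and the empty word have the common successor $XYY$. Hence $w$ is empty, or it begins with $YX$ and ends with $XY$.

If $w$ is empty, the half-turn about the black end of $g$ sends $g^-\in Z_b$ to $(Xg)^-=g^+-1\in Z_a$. This half-turn is therefore $\iota$, and $m=-1$.

Otherwise let $v,v'$ be the white ends of $g,h$. The boundary of region $a$ passes through $v$ along $g$ and $Y^{-1}g$. The path from $v$ to $v'$ leaves along the third edge, $Yg$. Likewise it arrives along $Y^{-1}h$, the edge at $v'$ that does not border region $b$.

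This path is thus the unique shortest path in $T$ between the two boundaries, so $\iota v'=v$. Hence $\iota$ sends $h^-$, the side of $Z_b$ leaving $v'$, to $g^++1$, the side of $Z_a$ leaving $v$. So $m=1$. ∎

### Parts 1 and 2

Section 5 shows that the components of type $\mathbb ZA_\infty^\infty$ containing stable bricks are exactly the $\mathfrak C(a,b)$ with $\{a,b\}$ simple, and that there are infinitely many. It also gives the assertions about $\Omega$ and the numbers of orbits.

The boundary module $U_0$ has $|m|=1$, and so does $V_0$ by Lemma 8. By (3) and (8), the modules $U_1,V_1$ then have $|m|=3$, and $U_2,V_2$ have $|m|=5$. By Theorem A, it remains to compute the ring of one module of each level $1,3,5$.

**Level 3, and level 1 in a tube.** Here $\mathrm{Ext}^1=0$ by Proposition 6, so the ring is $k$.

**Level 1 in $\mathfrak C(a,b)$.** Let $V=M_{p,p+1}$. Proposition 6 gives $\underline{\mathrm{Hom}}(\Omega V,V)=\mathrm{Ext}^1(V,V)=k\eta\neq0$.

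By (3), there is an arrow from $\Omega V=M_{p,p-1}$ to $V$. Apply Lemma 7 with $E_1=\Omega V$. Then $g_1$ is a multiple of $\eta$, and $f_1$ is a multiple of $\Omega\eta$. So $\eta\circ\Omega\eta\ne0$, that is, $\eta^2\ne0$. By Lemma 3(a), the ring is $k[[t]]/(t^2)$.

**Level 5.** Here $\dim\mathrm{Ext}^1=1$. We first choose a module of level $5$ whose word $w$ begins and ends with $Y$.

If a word of level $1$ begins and ends with $Y$, append $XYYXYY$ to it. This covers the tube, whose boundary word is $YY$, and the second case of Lemma 8. In the first case of Lemma 8, take $M_{p-2,q+4}$, whose word is $YXYY$.

Let the walk of the chosen module $V$ run from $g$ to $h$. Since $m=5$, the side $h^-$ is $\Gamma$-conjugate to $g^+-1=(Xg)^-$. So $\deg g=\deg h$.

Let $E$ be the linear map sending $g$ to $h$ and all other basis vectors to zero. It has degree zero. Since $w$ begins and ends with $Y$,
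$$xE=Ex=yE=Ey=E^2=0.$$
Thus $x+tE$ and $y$ define a lift of $V$ over $k[[t]]$. Modulo $t^2$, this lift is the string module with word $wXw$, which is indecomposable. By Lemma 3(b), the ring is $k[[t]]$.

### Part 3

By Section 3, the $1$-tubes consist of band modules. A non-boundary module $V$ in such a tube has $\tau V=V$, and its almost split sequence has two non-projective middle terms. If $V$ were a stable brick, Lemma 7 would give it a nonzero, non-invertible stable endomorphism. So only a boundary module can be a stable brick.

Suppose a boundary module $W$ is a stable brick. Since $\tau W=W$, the space $\mathrm{Ext}^1(W,W)$ is dual to $\underline{\mathrm{End}}(W)=k$. Replacing the band parameter $\mu$ by $\mu+t$ gives a lift over $k[[t]]$. Modulo $t^2$, it is the indecomposable band module with block $J_2(\mu)$. By Lemma 3(b), the ring is $k[[t]]$.

It remains to exhibit infinitely many such modules. For $\mu\in k^*$, let $W_\mu$ have generators $z_i$ of degree $i\in\mathbb Z/3$ and relations $yz_i=\mu xz_{i+1}$. It has basis $\{z_i,xz_i\}$. It is the boundary band module with cyclic word $(YX)^3$ and parameter $\mu^3$, so these modules lie in infinitely many tubes.

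An endomorphism of $W_\mu$ has the form $z_i\mapsto a_iz_i+c_ixz_i$, and the relations force $a_0=a_1=a_2$. The endomorphism that sends $z_i$ to $xz_i$ and kills the other generators factors through $P_i$. It is the composite of
$$W_\mu\to P_i,\qquad z_i\mapsto x\varepsilon,\quad z_{i-1}\mapsto\mu y^2\varepsilon,\quad z_{i+1}\mapsto0,$$
with the map $P_i\to W_\mu$ sending $\varepsilon$ to $z_i$. Hence every $W_\mu$ is a stable brick. This completes the proof of Theorem B. ∎
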